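\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Muskat equation with critical initial data]{A short proof of well-posedness for the Muskat equation with critical initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Alazard and Nguyen that the Muskat equation is well-posed in $\dot W^{1,\infty}(\R)\cap H^{3/2}(\R)$, locally in time for all data and globally for small data. It rests on one $\dot H^1$ estimate for the difference of two solutions. This estimate gives uniqueness and, when applied to a solution and its translates, the critical Sobolev bounds.
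\end{abstract}

\maketitle

\section{Introduction}

Two fluids with the same viscosity and different densities fill a two-dimensional porous medium, the heavier one lying below. When their interface is the graph of a function $f(t,x)$, it moves according to the Muskat equation. In the formulation of C\'ordoba and Gancedo~\cite{CG1}, this is
\begin{equation}\label{muskat}
\partial_t f=N(f):=\frac1\pi\,\mathrm{pv}\!\int_\R\frac{\partial_x\Delta_\alpha f}{1+(\Delta_\alpha f)^2}\dd\alpha,
\qquad \Delta_\alpha f(x)=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}
The scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$ maps solutions to solutions. At the initial time it preserves the two seminorms
\[
\norm{u}_{\dot W^{1,\infty}}=\norm{u'}_{L^\infty},\qquad
\norm{u}_{\dot H^{3/2}}=\norm{|D|^{3/2}u}_{L^2},
\]
which are therefore critical.

The Cauchy problem for smooth data was solved in \cite{Yi,Ambrose,CG1}. The subcritical theory now covers $W^{2,p}$ with $p>1$ \cite{CGSV} and $H^s$ with $s>3/2$ \cite{Matioc,AL,NP}. Global solutions exist under conditions on the slope \cite{CCGS,Cameron}, while some large interfaces turn over in finite time \cite{CCFGL}.

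The first estimate in $\dot H^{3/2}$ is due to C\'ordoba and Lazar~\cite{CL}; see Gancedo and Lazar~\cite{GL} for three dimensions. Alazard and Nguyen~\cite{AN2} then treated arbitrary data in $\dot W^{1,\infty}\cap H^{3/2}$, building on \cite{AL,AN1}. They later removed the Lipschitz assumption by means of a null structure \cite{AN3}. Large critical data have also been handled in $\dot C^1\cap L^2$ by Chen, Nguyen and Xu~\cite{CNX}, and in $B^{1+1/p}_{p,1}$ by Abels, Matioc and Walker~\cite{AMW}. Functions in these last two classes have a continuous slope, which is not assumed here.

Our purpose is to give a short proof of the main theorem of \cite{AN2}. For $0<T\le+\infty$, set
\[
X(T)=L^\infty\big(0,T;\dot W^{1,\infty}(\R)\cap H^{3/2}(\R)\big)\cap L^2\big(0,T;\dot H^2(\R)\big).
\]
Equations are understood in the sense of distributions. By Lemma~\ref{L:tame} below, a solution in $X(T)$ is continuous in time with values in $L^2$, so its initial value is well defined.

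\begin{theorem}[Alazard--Nguyen]\label{T1}
Let $f_0\in\dot W^{1,\infty}(\R)\cap H^{3/2}(\R)$.

$i)$ For some $T>0$, equation \eqref{muskat} has exactly one solution $f\in X(T)$ with $f(0)=f_0$.

$ii)$ There is an absolute constant $\delta>0$ such that one can take $T=+\infty$ whenever
\[
\big(1+\norm{f_0}_{\dot W^{1,\infty}}^4\big)\norm{f_0}_{\dot H^{3/2}}\le\delta .
\]
\end{theorem}

We comment on the method and on its sources.

$\bullet$ The proof in \cite{AN2} propagates a weighted Sobolev norm adapted to $f_0$, using the paralinearization and the commutator estimates of \cite{AL,AN1}. It also needs a double regularization, a H\"older estimate for the regularized solutions, and a separate argument for uniqueness. We replace all of this by one inequality. If $f_1,f_2$ are solutions with slopes bounded by $K\ge1$, then $g=f_1-f_2$ satisfies
\begin{equation}\label{intro}
\ddt\norm{g_x}_{L^2}^2+\frac1{2K^2}\norm{g}_{\dot H^{3/2}}^2
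\le C_0K^2\max_{j=1,2}\norm{f_j}_{\dot H^2}^2\,\norm{g_x}_{L^2}^2 .
\end{equation}
Its proof is an integration by parts followed by a linear change of variables.

$\bullet$ Uniqueness is immediate from \eqref{intro}. For existence, we take $f_2$ to be a translate of $f_1$, so that $g$ is the finite difference $\delta_hf(x)=f(x)-f(x-h)$. Integrating against $\mathrm{d}h/h^2$ gains half a derivative, and the dissipation then controls the coefficient on the right of \eqref{intro}. For large data we integrate over small $h$ only, which provides the smallness needed to close the estimate.

$\bullet$ Comparing a solution with its translates is an old device, used by Nirenberg~\cite{Nirenberg} and Kruzhkov~\cite{Kruzhkov}. Estimates for the difference of two Muskat solutions are known as well: see \cite{AN2} for one in $\dot H^{1/2}$, and \cite{CCFG} for one in $H^1$ for smooth one-phase flows. To our knowledge, the scale-invariant form \eqref{intro} and its use to construct critical solutions are new. The two other a priori bounds that we need are not. The $L^2$ bound and the arctangent form of the equation come from \cite{CCGS}. The Lipschitz bound is the maximum principle of \cite{CG2}, in the form used in \cite{GL,AN2}. We reprove both. We do not recover the results of \cite{AN3} on non-Lipschitz data.

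Both parts of Theorem~\ref{T1} follow from one quantitative statement. For $0<\rho\le+\infty$, define
\[
E_\rho(u)=\int_{|h|<\rho}\norm{\delta_hu'}_{L^2}^2\,\frac{\mathrm{d}h}{h^2}.
\]
This quantity is computed by Plancherel's theorem and the identity
\begin{equation}\label{omega}
\int_{|h|<\rho}|1-e^{-ih\xi}|^2\,\frac{\mathrm{d}h}{h^2}=|\xi|\,\omega(\rho|\xi|),
\qquad \omega(z)=\int_{-z}^{z}\frac{2(1-\cos a)}{a^2}\dd a .
\end{equation}
The function $\omega$ is increasing, with $\omega(z)\le2z$, $\omega(1)\ge1$ and $\omega(+\infty)=2\pi$. In particular, $E_\infty(u)=2\pi\norm{u}_{\dot H^{3/2}}^2$.

\begin{theorem}\label{T2}
There is an absolute constant $c_0>0$ with the following property. Let $f_0\in\dot W^{1,\infty}(\R)\cap H^{3/2}(\R)$ and $K=1+\norm{f_0}_{\dot W^{1,\infty}}$. Suppose that $\rho\in(0,+\infty]$ and $T\in(0,+\infty)$ satisfy
\begin{equation}\label{hyp}
K^4E_\rho(f_0)\le c_0,\qquad K^2\,T\rho^{-4}\norm{f_0}_{L^2}^2\le c_0 .
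\end{equation}
Then \eqref{muskat} has exactly one solution $f\in X(T)$ with $f(0)=f_0$. For all $t\in[0,T]$ and $h\in\R$,
\begin{equation}\label{bounds}
\begin{aligned}
&\norm{f(t)}_{L^2}\le\norm{f_0}_{L^2}, &&\norm{f_x(t)}_{L^\infty}\le K,\\
&\norm{\delta_hf_x(t)}_{L^2}\le2\norm{\delta_hf_0'}_{L^2},\qquad &&\int_0^T\norm{f}_{\dot H^2}^2\dd t\le1 .
\end{aligned}
\end{equation}
\end{theorem}

Integrating the third bound in $h$ gives $\norm{f(t)}_{\dot H^{3/2}}\le2\norm{f_0}_{\dot H^{3/2}}$.

\begin{proof}[Theorem~\ref{T2} implies Theorem~\ref{T1}]
Since $E_\infty(f_0)$ is finite, $E_\rho(f_0)$ tends to $0$ with $\rho$. Choosing first $\rho$ and then $T$ small gives $i)$.

For $ii)$, take $\rho=+\infty$. Then \eqref{hyp} holds for every $T$ as soon as
\begin{equation}\label{small}
\big(1+\norm{f_0}_{\dot W^{1,\infty}}\big)^2\norm{f_0}_{\dot H^{3/2}}\le\sqrt{c_0/(2\pi)} .
\end{equation}
The solutions on different intervals agree by uniqueness, and the bounds \eqref{bounds} do not depend on $T$. Since $(1+L)^2\le4(1+L^4)$ for $L\ge0$, we may take $\delta=\frac14\sqrt{c_0/(2\pi)}$.
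\end{proof}

\begin{remark}
Condition \eqref{small} is weaker than the one in $ii)$: the fourth power of the slope has become a square. Theorem~\ref{T2} also contains the uniform lifespan obtained in \cite{AN2} on bounded sets of weighted spaces. Indeed, let $\phi\ge1$ be nondecreasing and unbounded. Splitting the frequencies at $|\xi|=\rho^{-1/2}$ in \eqref{omega} gives
\[
E_\rho(f_0)\le\big(2\rho^{1/2}+2\pi\phi(\rho^{-1/2})^{-2}\big)\norm{|D|^{3/2}\phi(|D|)f_0}_{L^2}^2 .
\]
\end{remark}

The next section proves Theorem~\ref{T2}.

\section{Proof}

All functions are real-valued, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$. We write $H^\infty=\bigcap_sH^s(\R)$. We will use the inequality
\begin{equation}\label{GN}
\norm{u}_{L^\infty}\le C\norm{u}_{L^2}^{2/3}\norm{u'}_{L^\infty}^{1/3},
\end{equation}
which shows that $\dot W^{1,\infty}\cap L^2\subset W^{1,\infty}$.

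\subsection{Regularization}

If $f\in H^2$, then $f'\in C^{1/2}$, so the principal value in \eqref{muskat} is needed only at infinity. Separating the linear part, we get
\begin{equation}\label{Psi}
N(f)=-|D|f+\frac1\pi\,\partial_x\int_\R\Psi(\Delta_\alpha f)\dd\alpha,\qquad \Psi(z)=\arctan z-z .
\end{equation}
The following rough bound, which loses $3/2$ derivatives, will suffice.

\begin{lemma}\label{L:tame}
Let $k\ge1$ be an integer, $s=k+\frac12$ and $M>0$. Let $f_1,f_2\in H^2\cap H^s$ satisfy $\norm{f_j}_{W^{1,\infty}}\le M$, and set $g=f_1-f_2$. Then
\[
\norm{N(f_1)-N(f_2)}_{H^{k-1}}\le C_{k,M}\Big(\norm{g}_{H^s}+\norm{g}_{W^{1,\infty}}\big(\norm{f_1}_{H^s}+\norm{f_2}_{H^s}\big)\Big).
\]
In particular, $N$ is continuous from $H^2$ to $L^2$, and
\begin{equation}\label{tame}
\norm{N(f_1)}_{H^{k-1}}\le C'_{k,M}\norm{f_1}_{H^{k+1/2}} .
\end{equation}
\end{lemma}

We regularize by adding a viscosity $\nu\in(0,1]$:
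\begin{equation}\label{visc}
\partial_tf=\nu f_{xx}+N(f).
\end{equation}

\begin{proposition}\label{P:visc}
For $\nu>0$ and any initial value in $H^\infty$, equation \eqref{visc} has a maximal solution $f\in C^1([0,T^*);H^\infty)$. If $T^*<+\infty$, then $\norm{f(t)}_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{proposition}

Both statements are routine, and their proofs are given in \S\ref{S:end}.

\subsection{The slope as a function of two variables}

Let $f\in H^\infty$. For $(x,y)\in\R^2$, write $r=x-y$ and define the \emph{slope} of $f$ by
\[
p(x,y)=\frac{f(x)-f(y)}{r}=\int_0^1f'(y+sr)\dd s .
\]
This function is smooth, and $|p|\le\norm{f'}_{L^\infty}$. From now on, $\partial_x$ is taken with $y$ fixed, and $f'$, $f''$ written without an argument are evaluated at $x$. Differentiating $rp=f(x)-f(y)$ gives
\begin{equation}\label{id}
f'=p+rp_x,\qquad f''=2p_x+rp_{xx}.
\end{equation}

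With $y=x-\alpha$, the integrand in \eqref{muskat} is $(\partial_x+\partial_y)\arctan p$. The $\partial_y$ term integrates to zero, because $p\to0$ as $|y|\to\infty$. Hence
\begin{equation}\label{N}
N(f)(x)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R\partial_x\arctan p(x,y)\dd y .
\end{equation}
Here we used that $\partial_x^j\arctan p=f^{(j)}(x)/r+O(r^{-2})$ as $|r|\to\infty$, for $j=1,2$, to center the interval at $0$. The same expansion shows that the limit is locally uniform in $x$, and that \eqref{N} may be differentiated once under the integral.

The derivative of the arctangent, $\mu(z)=(1+z^2)^{-1}$, satisfies
\begin{equation}\label{mu}
|\mu'|\le\mu\le1,\qquad|\mu''|\le2\mu .
\end{equation}

\begin{lemma}\label{L:slopes}
Let $f,g\in H^\infty$ have slopes $p,q$. Then
\begin{gather}
\sup_x\int_\R p_x^2\dd y\le2\norm{f''}_{L^2}^2,\label{a}\\
\norm{p_xg'}_{L^2(\R^2)}+\norm{f''q}_{L^2(\R^2)}+\norm{p_xq}_{L^2(\R^2)}\le6\norm{f''}_{L^2}\norm{g'}_{L^2},\label{b}\\
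\iint_{\R^2}q_x^2\dd x\dd y=\frac{2\pi}3\norm{g}_{\dot H^{3/2}}^2 .\label{c}
\end{gather}
\end{lemma}

\begin{proof}
We have $p_x=\int_0^1sf''(y+sr)\dd s$ and $y+sr=sx+(1-s)y$. By Minkowski's inequality,
\[
\norm{p_x(x,\cdot)}_{L^2}\le\norm{f''}_{L^2}\int_0^1s(1-s)^{-1/2}\dd s=\tfrac43\norm{f''}_{L^2},
\]
which gives \eqref{a}.

For $s\ne\sigma$, the map $(x,y)\mapsto(y+sr,y+\sigma r)$ has determinant $s-\sigma$. Therefore
\[
\norm{f''(y+sr)\,g'(y+\sigma r)}_{L^2(\R^2)}=|s-\sigma|^{-1/2}\norm{f''}_{L^2}\norm{g'}_{L^2}.
\]
The three products in \eqref{b} are integrals of such functions, with $\sigma=1$ in the first and $s=1$ in the second. Minkowski's inequality bounds their norms by $\frac43$, $2$ and $\frac83$ times $\norm{f''}_{L^2}\norm{g'}_{L^2}$.

Finally, $q_x(x,x-r)=\int_0^1(1-s)g''(x-sr)\dd s$. We obtain \eqref{c} from Plancherel's theorem in $x$, together with
\[
\int_\R\Big|\int_0^1(1-s)e^{-isr\xi}\dd s\Big|^2\dd r=\frac{2\pi}{|\xi|}\int_0^1(1-s)^2\dd s=\frac{2\pi}{3|\xi|}.\qedhere
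\]
\end{proof}

\subsection{Estimates of the $L^2$ and Lipschitz norms}

\begin{lemma}\label{L:max}
If $f\in C^1([0,T];H^\infty)$ solves \eqref{visc}, then for $0\le t\le T$,
\[
\norm{f(t)}_{L^2}\le\norm{f(0)}_{L^2},\qquad
\norm{f_x(t)}_{L^\infty}\le\norm{f_x(0)}_{L^\infty}+\int_0^t\norm{f}_{\dot H^2}^2\dd\tau .
\]
\end{lemma}

\begin{proof}
For the first bound, it suffices to show that $\langle N(f),f\rangle\le0$ for $f\in H^2$. By Lemma~\ref{L:tame}, we may assume that $f\in C_c^\infty$. Let $\Phi(z)=\int_0^z\arctan a\dd a$, so that $\Phi(z)\le z\arctan z$. For fixed $y$, we integrate by parts twice, using \eqref{id}:
\begin{align*}
\int f\,\partial_x\arctan p\dd x
&=-\int\big(p\arctan p+r\,\partial_x\Phi(p)\big)\dd x\\
&=-\int\big(p\arctan p-\Phi(p)\big)\dd x\le0 .
\end{align*}
We conclude by \eqref{N}.

For the second bound, fix $t$. The function $f_x(t,\cdot)$ vanishes at infinity and is not everywhere negative, so it attains its supremum $S(t)$ at some point $x$. There $f_{xx}=0$ and $f_{xxx}\le0$. Moreover $p(x,y)\le f_x(t,x)$ for all $y$, since $p$ is an average of $f_x$. So \eqref{id} gives $r^2p_{xx}=-2(f_x-p)\le0$. Differentiating \eqref{N} and using \eqref{mu} and \eqref{a}, we find at this point
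\[
\partial_tf_x\le\frac1\pi\lim_{R\to\infty}\int_{-R}^R\big(\mu(p)p_{xx}+\mu'(p)p_x^2\big)\dd y
\le\frac1\pi\int_\R p_x^2\dd y\le\norm{f}_{\dot H^2}^2 .
\]
The function $S$ is Lipschitz, and $\tau\mapsto S(\tau)-f_x(\tau,x)$ has a minimum at $\tau=t$. Hence $S'(t)\le\norm{f(t)}_{\dot H^2}^2$ for almost every $t$. The same argument applies to $-f$, which is also a solution.
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{P:main}
There is an absolute constant $C_0\ge1$ with the following property. Let $K\ge1$, and let $f_1,f_2\in H^2$ satisfy $\norm{f_j'}_{L^\infty}\le K$. Set $g=f_1-f_2$ and $B=\max_j\norm{f_j''}_{L^2}$. Then
\begin{equation}\label{main}
2\big\langle N(f_1)-N(f_2),g''\big\rangle\ge\frac1{2K^2}\norm{g}_{\dot H^{3/2}}^2-C_0K^2B^2\norm{g'}_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $N\colon H^2\to L^2$ is continuous and $H^2\subset W^{1,\infty}$, we may assume that $f_1,f_2\in C_c^\infty$. For $\theta\in[0,1]$, let $f=f_2+\theta g$, so that $\norm{f'}_{L^\infty}\le K$ and $\norm{f''}_{L^2}\le B$. Let $p,q$ be the slopes of $f,g$, and set $m=\mu(p)$. Since $\partial_\theta\arctan p=mq$, formula \eqref{N} gives
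\begin{equation}\label{lin}
\pi\big\langle N(f_1)-N(f_2),g''\big\rangle=\lim_{R\to\infty}\int_0^1\!\int_{-R}^R\Big(\int_\R g''\,(mq)_x\dd x\Big)\dd y\dd\theta .
\end{equation}

We bound the inner integral from below, for fixed $y$ and $\theta$. By \eqref{id}, we have $g''=2q_x+rq_{xx}$. Expanding both sides, one checks that
\begin{equation}\label{key}
(2q_x+rq_{xx})(mq_x+m_xq)=\tfrac32\,mq_x^2+Wq_x+\partial_x\big(\tfrac12\,rmq_x^2+rm_xqq_x\big),
\end{equation}
where
\[
W=-\tfrac32\,m_x\,rq_x+(m_x-rm_{xx})\,q .
\]
The last term in \eqref{key} integrates to zero, since $q=O(|x|^{-1})$ and $q_x,m_x=O(|x|^{-2})$ as $|x|\to\infty$.

Next we use \eqref{id} to remove the factors $r$ from $W$:
\[
rq_x=g'-q,\qquad m_x=\mu'(p)p_x,\qquad rm_{xx}=\mu''(p)\,p_x(f'-p)+\mu'(p)(f''-2p_x).
\]
The result is
\[
W=-\tfrac32\,\mu'(p)\,p_xg'-\mu'(p)\,f''q+\big(\tfrac92\,\mu'(p)-(f'-p)\mu''(p)\big)\,p_xq .
\]
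These are the three products estimated in \eqref{b}. By \eqref{mu} and $|f'-p|\le2K$,
\[
|W|\le9KmG,\qquad G:=|p_xg'|+|f''q|+|p_xq| .
\]
Thus $|Wq_x|\le\frac12mq_x^2+41K^2G^2$. Since $m\ge1/(2K^2)$, we obtain
\[
\int_\R g''\,(mq)_x\dd x\ge\frac1{2K^2}\int_\R q_x^2\dd x-41K^2\int_\R G^2\dd x .
\]
Insert this in \eqref{lin}. By \eqref{c} and \eqref{b},
\[
\pi\big\langle N(f_1)-N(f_2),g''\big\rangle\ge\frac{\pi}{3K^2}\norm{g}_{\dot H^{3/2}}^2-41\cdot36\,K^2B^2\norm{g'}_{L^2}^2 ,
\]
which implies \eqref{main}.
\end{proof}

\subsection{Stability and uniqueness}

\begin{corollary}\label{C:stab}
Let $\nu\ge0$, $K\ge1$ and $T<+\infty$. Let $f_1,f_2\in X(T)$ solve \eqref{visc}, with $|\partial_xf_j|\le K$. Set $g=f_1-f_2$ and $B(t)=\max_j\norm{f_j(t)}_{\dot H^2}$. Then, for $0\le t\le T$,
\[
\norm{g_x(t)}_{L^2}^2+\frac1{2K^2}\int_0^t\norm{g}_{\dot H^{3/2}}^2\dd\tau
\le\exp\Big(C_0K^2\int_0^tB^2\dd\tau\Big)\norm{g_x(0)}_{L^2}^2 .
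\]
\end{corollary}

\begin{proof}
We have $g\in L^2(0,T;H^2)$, and $\partial_tg\in L^2(0,T;L^2)$ by \eqref{tame} with $k=1$. Mollifying in $x$, one sees that $\norm{g_x}_{L^2}^2$ is absolutely continuous in time, with derivative
\[
-2\langle\partial_tg,g_{xx}\rangle=-2\nu\norm{g_{xx}}_{L^2}^2-2\big\langle N(f_1)-N(f_2),g_{xx}\big\rangle .
\]
Proposition~\ref{P:main} now gives \eqref{intro} for almost every $t$, and Gronwall's lemma concludes the proof.
\end{proof}

Take $\nu=0$. Any two solutions of \eqref{muskat} in $X(T)$ satisfy the assumptions for some $K$, and $B\in L^2(0,T)$. If they have the same initial value, then $g_x=0$, and so $g=0$ because $g(t)\in L^2$. This proves uniqueness.

\subsection{A priori estimates}

Set $c_0=1/(8C_0)$, and let $f_0,K,\rho,T$ be as in Theorem~\ref{T2}. Let $f_\nu$ be the maximal solution of \eqref{visc} with initial value $e^{\nu\partial_x^2}f_0\in H^\infty$. The heat kernel is a probability density, so this smoothing does not increase $\norm{f_0}_{L^2}$, $\norm{f_0'}_{L^\infty}$ or $\norm{\delta_hf_0'}_{L^2}$.

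\begin{proposition}\label{P:apriori}
For every $\nu\in(0,1]$, the solution $f_\nu$ exists on $[0,T]$ and satisfies \eqref{bounds}.
\end{proposition}

\begin{proof}
Write $f=f_\nu$, let $T^*$ be its lifespan, and set
\[
I(t)=\int_0^t\norm{f}_{\dot H^2}^2\dd\tau,\qquad\kappa=\frac1{C_0K^2}\le1 .
\]
Consider a time $t\le T$, with $t<T^*$, such that $I(t)\le\kappa$. By Lemma~\ref{L:max}, we have $\norm{f}_{L^2}\le\norm{f_0}_{L^2}$ and $\norm{f_x}_{L^\infty}\le K$ on $[0,t]$. The translate $f(\cdot,\cdot-h)$ is also a solution, with the same norms. Corollary~\ref{C:stab} therefore yields, for every $h\in\R$,
\begin{equation}\label{h}
\norm{\delta_hf_x(t)}_{L^2}^2+\frac1{2K^2}\int_0^t\norm{\delta_hf}_{\dot H^{3/2}}^2\dd\tau\le e\,\norm{\delta_hf_0'}_{L^2}^2 .
\end{equation}
On the other hand, $\omega(\rho|\xi|)\ge1$ when $|\xi|\ge1/\rho$, and $|\xi|^4\le\rho^{-4}$ otherwise. So \eqref{omega} gives
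\[
\norm{f}_{\dot H^2}^2\le\int_{|h|<\rho}\norm{\delta_hf}_{\dot H^{3/2}}^2\,\frac{\mathrm{d}h}{h^2}+\rho^{-4}\norm{f}_{L^2}^2 .
\]
Integrate this in time, and use \eqref{h} and then \eqref{hyp}:
\[
I(t)\le2eK^2E_\rho(f_0)+T\rho^{-4}\norm{f_0}_{L^2}^2\le\frac{(2e+1)c_0}{K^2}\le\frac78\,\kappa .
\]

Since $I$ is continuous and $I(0)=0$, it follows that $I\le\kappa$ on all of $[0,T]\cap[0,T^*)$. The estimates above thus hold on this whole interval. By \eqref{GN}, $\norm{f}_{W^{1,\infty}}$ is bounded there, so $T^*>T$ by Proposition~\ref{P:visc}. As $\sqrt e\le2$ and $\kappa\le1$, we have proved \eqref{bounds}.
\end{proof}

\subsection{Passage to the limit}

The family $(f_\nu)$ is bounded in $X(T)$. By \eqref{tame}, $(\partial_tf_\nu)$ is bounded in $L^2(0,T;L^2)$, so $(f_\nu)$ is bounded in $C^{1/2}([0,T];L^2)$. With \eqref{GN} and the Lipschitz bound, this makes the family uniformly bounded and equicontinuous on $[0,T]\times\R$. Along a sequence $\nu\to0$, it converges locally uniformly to a function $f$ with $f(0)=f_0$. By weak lower semicontinuity, $f$ belongs to $X(T)$ and satisfies \eqref{bounds}.

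The linear terms in \eqref{visc} and \eqref{Psi} pass to the limit weakly, and $\nu\partial_x^2f_\nu\to0$. For the remaining term, $|\Psi(z)|\le|z|^3$ gives
\[
|\Psi(\Delta_\alpha f_\nu)|\le C(1+|\alpha|)^{-3}
\]
uniformly in $\nu,t,x$. By dominated convergence, $\int\Psi(\Delta_\alpha f_\nu)\dd\alpha$ converges pointwise and boundedly to $\int\Psi(\Delta_\alpha f)\dd\alpha$. Hence $f$ solves \eqref{muskat}. Theorem~\ref{T2} is proved, subject to the two statements postponed above.

\subsection{Solving the regularized equation}\label{S:end}

We use the classical Moser inequalities (see \cite[Proposition~2.1]{Majda}). For an integer $k\ge1$, functions $u,v\in H^k(\R)$ and a smooth function $F$ with $F(0)=0$, they state that
\begin{gather*}
\norm{uv}_{H^k}\le C_k\big(\norm{u}_{H^k}\norm{v}_{L^\infty}+\norm{u}_{L^\infty}\norm{v}_{H^k}\big),\\
\norm{F(u)}_{H^k}\le C(k,F,M)\norm{u}_{H^k}\quad\text{if }\norm{u}_{L^\infty}\le M .
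\end{gather*}

\begin{proof}[Proof of Lemma~\ref{L:tame}]
Write
\[
\Psi(\Delta_\alpha f_1)-\Psi(\Delta_\alpha f_2)=\Delta_\alpha g\int_0^1\Psi'\big(\Delta_\alpha(f_2+\theta g)\big)\dd\theta .
\]
Since $|\Psi'(z)|\le|z|$ and $|\Delta_\alpha f_j|\le M$, the Moser inequalities bound the $H^k$ norm of this function by
\[
C_{k,M}\sum_{j=1,2}\big(\norm{\Delta_\alpha g}_{H^k}\norm{\Delta_\alpha f_j}_{L^\infty}+\norm{\Delta_\alpha g}_{L^\infty}\norm{\Delta_\alpha f_j}_{H^k}\big).
\]
For any $u$, we have
\[
\norm{\Delta_\alpha u}_{L^\infty}\le\frac{C}{1+|\alpha|}\norm{u}_{W^{1,\infty}},\qquad
\norm{\Delta_\alpha u}_{H^k}\le\frac{C}{|\alpha|^{1/2}}\norm{u}_{H^{k+1/2}},
\]
the latter because $|1-e^{-i\alpha\xi}|\le2|\alpha\xi|^{1/2}$. The function $|\alpha|^{-1/2}(1+|\alpha|)^{-1}$ is integrable, so the estimate follows from \eqref{Psi}. Taking $f_2=0$ gives \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:visc}]
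Let $k\ge2$ and $s=k+\frac12$. By Lemma~\ref{L:tame}, the map $N\colon H^s\to H^{s-3/2}$ is Lipschitz on bounded sets. The operator $e^{\nu t\partial_x^2}\colon H^{s-3/2}\to H^s$ has norm at most $C_\nu(1+t^{-3/4})$, which is integrable at $t=0$. The contraction principle, applied to Duhamel's formula, gives a unique maximal solution $f\in C([0,T_k);H^s)$. Its $H^s$ norm is unbounded if $T_k$ is finite.

Suppose that $\norm{f}_{W^{1,\infty}}$ is bounded on $[0,T_k)$. Then, by \eqref{tame},
\[
\norm{f(t)}_{H^s}\le\norm{f(0)}_{H^s}+C\int_0^t\big(1+(t-\tau)^{-3/4}\big)\norm{f(\tau)}_{H^s}\dd\tau .
\]
Choosing $\lambda$ so that $C\int_0^\infty(1+\tau^{-3/4})e^{-\lambda\tau}\dd\tau\le\frac12$, we get $\norm{f(t)}_{H^s}\le2e^{\lambda t}\norm{f(0)}_{H^s}$. Hence $T_k=+\infty$.

So a finite $T_k$ forces the $W^{1,\infty}$ norm to be unbounded on $[0,T_k)$. Since $H^{5/2}\subset W^{1,\infty}$, this shows that $T_k=T_2=:T^*$ for all $k\ge2$. Thus $f\in C([0,T^*);H^\infty)$, and the equation gives $f\in C^1([0,T^*);H^\infty)$.
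\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} H.~Abels, B.-V.~Matioc and C.~Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$}, arXiv:2612.15014.

\bibitem{AL} T.~Alazard and O.~Lazar, \emph{Paralinearization of the Muskat equation and application to the Cauchy problem}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{AN1} T.~Alazard and Q.-H.~Nguyen, \emph{On the Cauchy problem for the Muskat equation with non-Lipschitz initial data}, Comm. Partial Differential Equations 46 (2021).

\bibitem{AN2} T.~Alazard and Q.-H.~Nguyen, \emph{On the Cauchy problem for the Muskat equation. II: Critical initial data}, Ann. PDE 7 (2021); arXiv:2009.08442.

\bibitem{AN3} T.~Alazard and Q.-H.~Nguyen, \emph{Endpoint Sobolev theory for the Muskat equation}, Comm. Math. Phys. 397 (2023).

\bibitem{Ambrose} D.~M.~Ambrose, \emph{Well-posedness of two-phase Hele-Shaw flow without surface tension}, European J. Appl. Math. 15 (2004).

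\bibitem{Cameron} S.~Cameron, \emph{Global well-posedness for the two-dimensional Muskat problem with slope less than 1}, Anal. PDE 12 (2019).

\bibitem{CCFG} A.~Castro, D.~C\'ordoba, C.~Fefferman and F.~Gancedo, \emph{Splash singularities for the one-phase Muskat problem in stable regimes}, Arch. Ration. Mech. Anal. 222 (2016).

\bibitem{CCFGL} A.~Castro, D.~C\'ordoba, C.~Fefferman, F.~Gancedo and M.~L\'opez-Fern\'andez, \emph{Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves}, Ann. of Math. 175 (2012).

\bibitem{CNX} K.~Chen, Q.-H.~Nguyen and Y.~Xu, \emph{The Muskat problem with $C^1$ data}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{CCGS} P.~Constantin, D.~C\'ordoba, F.~Gancedo and R.~M.~Strain, \emph{On the global existence for the Muskat problem}, J. Eur. Math. Soc. 15 (2013).

\bibitem{CGSV} P.~Constantin, F.~Gancedo, R.~Shvydkoy and V.~Vicol, \emph{Global regularity for 2D Muskat equations with finite slope}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

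\bibitem{CG1} D.~C\'ordoba and F.~Gancedo, \emph{Contour dynamics of incompressible 3-D fluids in a porous medium with different densities}, Comm. Math. Phys. 273 (2007).

\bibitem{CG2} D.~C\'ordoba and F.~Gancedo, \emph{A maximum principle for the Muskat problem for fluids with different densities}, Comm. Math. Phys. 286 (2009).

\bibitem{CL} D.~C\'ordoba and O.~Lazar, \emph{Global well-posedness for the 2D stable Muskat problem in $H^{3/2}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{GL} F.~Gancedo and O.~Lazar, \emph{Global well-posedness for the three dimensional Muskat problem in the critical Sobolev space}, Arch. Ration. Mech. Anal. 246 (2022).

\bibitem{Kruzhkov} S.~N.~Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR Sb. 10 (1970).

\bibitem{Majda} A.~Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

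\bibitem{Matioc} B.-V.~Matioc, \emph{The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results}, Anal. PDE 12 (2019).

\bibitem{NP} H.~Q.~Nguyen and B.~Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. 237 (2020).

\bibitem{Nirenberg} L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. 8 (1955).

\bibitem{Yi} F.~Yi, \emph{Global classical solution of Muskat free boundary problem}, J. Math. Anal. Appl. 288 (2003).

\end{thebibliography}

\end{document}
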